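\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{dm}{Uniformisation theorem}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb{CP}}}

\title{Cusp counts and Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We improve the asymptotic lower bound for the maximal number of cusps on a complex plane curve of degree~$d$. We then use a Deligne--Mostow ball quotient to construct symplectic plane curves with still more cusps, namely $\frac{3}{10}d^2-O(d)$. As a consequence, we determine the smooth cobordism distance between the torus link $T(m,n)$ and the sum of~$N$ trefoil knots, for all $N \leq \frac{3}{10}mn-O(m+n)$.
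\end{abstract}

\maketitle

\section{Introduction}

What is the maximal number $\kappa(d)$ of simple cusps, that is, singularities of type $y^2=x^3$, on an irreducible complex plane curve of degree~$d$? This problem goes back to Lefschetz~\cite{Lef}, and even the leading coefficient
$$\alpha=\limsup_{d \to \infty} \frac{\kappa(d)}{d^2}$$
is unknown. Hirano proved $\alpha \geq \frac{9}{32}$~\cite{H}, and Kulikov proved $\alpha \geq \frac{283}{960}$~\cite{K}. The best estimates known to us are
$$0.2971 \approx \frac{2567}{8640} \leq \alpha \leq \frac{125+\sqrt{73}}{432} \approx 0.3091.$$
They are due to Calabri, Paccagnan and Stagnaro~\cite{CPS} and to Langer~\cite{La}, respectively; see also the survey~\cite{GS}. Our first result raises the lower bound.

\begin{theorem}
\label{complex}
For all $d=4 \cdot 3^j$ with $j \geq 3$, there is an irreducible complex plane curve of degree~$d$ with
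$$\frac{193}{648}d^2-\frac{1}{4}d$$
simple cusps and no other singularities. In particular, $\alpha \geq \frac{193}{648}>0.2978$.
\end{theorem}

Like the earlier examples, these curves come from iterated branched coverings of the plane. The main purpose of this note is to present a different source of cusps, which yields a higher density in the symplectic category. By a symplectic cuspidal curve, we mean a closed connected surface in $\CP^2$ which is a smooth symplectic submanifold away from finitely many points, and a complex curve with a simple cusp near each of these points.

\begin{theorem}
\label{symplectic}
There is a constant $c>0$ such that, for every $d \geq 1$, some symplectic cuspidal curve of degree~$d$ has at least
$$\frac{3}{10}d^2-cd$$
cusps.
\end{theorem}

Baader and Ishikawa~\cite{BI} studied a knot theoretic version of Lefschetz' problem. It asks for the simplest cobordism between the torus link $T(m,n)$ and the connected sum $3_1^N$ of~$N$ positive trefoil knots. They showed that the locally flat cobordism distance between these links is $2N-\frac{5}{18}mn+O(m+n)$, provided $N \geq \frac{7}{24}mn$. For links with six strands, their cobordisms are smooth. In general, they depend on McCoy's twisting method~\cite{MC}, which is specific to the topological category.

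Our construction applies to the smooth version of their problem. Let $d_s(L,L')$ be the minimum of $|\chi(F)|$ over all smooth oriented cobordisms $F \subset S^3 \times [0,1]$ from~$L$ to~$L'$, each component of which meets both ends (compare~\cite{B}).

\begin{theorem}
\label{cobordism}
There is a constant $c>0$ such that, for all $m,n \geq 1$ and $0 \leq N \leq \frac{3}{10}mn-c(m+n)$:
$$d_s(T(m,n),3_1^N)=(m-1)(n-1)-2N.$$
\end{theorem}

The range of~$N$ is not far from optimal. The signature estimate used in~\cite{BI} gives $d_s(T(m,n),3_1^N) \geq 2N-\frac{5}{18}mn-O(m+n)$, so the coefficient $\frac{3}{10}$ cannot be replaced by any number above $\frac{23}{72} \approx 0.3194$.

Adapting a definition from~\cite{BI}, we call a real valued link invariant~$\rho$ a smooth clover invariant if it is additive under connected sums of knots and satisfies
\begin{enumerate}
\item[(i)] $\rho(3_1)=2$,
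\item[(ii)] $|\rho(L)-\rho(L')| \leq d_s(L,L')$, for all links $L,L'$.
\end{enumerate}
This class contains the clover invariants of~\cite{BI}, but its members need not vanish on topologically slice knots.

\begin{corollary}
\label{clover}
There is a constant $C>0$ such that every smooth clover invariant~$\rho$ satisfies, for all $m,n \geq 1$:
$$\rho(T(m,n)) \geq \frac{1}{5}mn-C(m+n).$$
\end{corollary}

These results do not determine~$\alpha$, nor its symplectic and smooth counterparts. Moreover, symplectic curves with cusps need not be isotopic to complex ones~\cite{Moi}, so Theorem~\ref{symplectic} does not imply $\alpha \geq \frac{3}{10}$.

We prove Theorem~\ref{complex} in the next section, which is independent of the rest. Theorems~\ref{symplectic} and~\ref{cobordism} take two steps. In Section~\ref{shimura}, we use modular forms to produce a $15$-sheeted curve with $135(g-1)$ cusps in the cotangent bundle of a Shimura curve of genus~$g$. In Section~\ref{cabling}, we move this curve into the normal bundle of a plane curve of high degree, which has nearly the same Euler number as the cotangent bundle. The number $\frac{3}{10}$ arises as $135/(2 \cdot 15^2)$. The idea of treating a large torus link as a cable of a smaller one is taken from~\cite{BI}. There, the genus of the companion is removed by twisting; here, it is what carries the cusps. Corollary~\ref{clover} is derived in the final section.

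\section{A quartic with special tangents}

We call a reduced complex plane curve cuspidal if all its singularities are simple cusps. Such a curve is irreducible, since two components would intersect. A line is a $\tau$-tangent of a cuspidal curve if it avoids the cusps, has contact of order two at exactly~$\tau$ points, and is transverse elsewhere.

Let $C$ be a cuspidal curve whose degree~$d$ is divisible by four. A frame of index~$\tau$ on~$C$ is a quadruple of distinct lines $(L_1,L_2,L_3;B)$ with the following properties:
\begin{enumerate}
\item[(i)] $L_1,L_2,L_3$ are $\frac{d}{4}$-tangents through a common point~$P$,
\item[(ii)] $B$ is a $\tau$-tangent which does not contain~$P$,
\item[(iii)] none of the four points $P$, $B \cap L_i$ lies on~$C$.
\end{enumerate}
Given a frame, we choose coordinates $[X:Y:W]$ in which its lines are $X=0$, $Y=0$, $X+Y=0$ and $W=0$, in this order. We then pull back~$C$ by the map
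$$\Phi([x:y:w])=[x^3:y^3:w^3].$$
This way of creating cusps is due to Hirano~\cite{H}, and its iteration also underlies the bounds in~\cite{K,CPS}. We need the following version.

\begin{lemma}
\label{cubing}
Let $C$ be a cuspidal curve of degree~$d$ with~$N$ cusps and a frame $(L_1,L_2,L_3;B)$ of index~$\tau$. Then $C'=\Phi^{-1}(C)$ is a cuspidal curve of degree~$3d$ with
$$9N+\frac{3}{2}d+3\tau$$
cusps. The preimage of $L_3$ consists of three $\frac{3d}{4}$-tangents $L_1',L_2',L_3'$ through a common point outside~$C'$.

Suppose that $(L_1,L_2,L_3;B^*)$ is another frame of index~$\tau$ on~$C$, where $B^* \neq B$ contains the point $B \cap L_1$. Then each line in $\Phi^{-1}(B^*)$ completes $L_1',L_2',L_3'$ to a frame of index~$3\tau$ on~$C'$.
\end{lemma}

\begin{proof}
The map $\Phi$ is an unramified covering of degree nine outside the coordinate triangle, whose vertices are not on~$C$. Every other point of the triangle has three preimages, near which $\Phi$ has the form $(u,v) \mapsto (u,v^3)$. A branch transverse to $v=0$ lifts to a smooth branch, while the branch $v=u^2$ lifts to the cusp $v^3=u^2$. Hence $C'$ is cuspidal, with $9N+3(\frac{d}{4}+\frac{d}{4}+\tau)$ cusps.

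Now let $M$ be a $\sigma$-tangent which passes through exactly one vertex and meets the opposite side outside~$C$. Its preimage consists of three lines through the corresponding vertex. Each of them maps onto~$M$ with degree three, and $\Phi$ is unramified over $M \cap C$. Thus each of them is a $3\sigma$-tangent of~$C'$. This applies to $M=L_3$ and to $M=B^*$. The remaining conditions on a frame hold since $\Phi$ maps $L_1' \cap L_2'$ to~$P$, and $L_i' \cap \Phi^{-1}(B^*)$ to $L_3 \cap B^*$.
\end{proof}

Curves of degree~$12$ with $39$ cusps are known, see for example~\cite{CL}. The new ingredient in Theorem~\ref{complex} is one whose bitangents are in special position.

\begin{proposition}
\label{twelve}
There is a cuspidal curve of degree~$12$ with $39$ cusps and two frames $(L_1,L_2,L_3;B)$, $(L_1,L_2,L_3;B^*)$ of index two, such that $B \neq B^*$ and the lines $B,B^*,L_1$ are concurrent.
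\end{proposition}

\begin{proof}
Let $C_4$ be the quartic parametrised by
$$X=(t-3)^2(t^2+1), \quad Y=(t+1)^2(t^2-3), \quad W=16t^2.$$
These polynomials span the same space as $2t^3-3$, $t^4-6t$ and $t^2$. Substituting $t=\lambda s$ with $\lambda^3=-3$, we recognise the deltoid $(2s+s^{-2},s^2+2s^{-1})$. So $C_4$ is cuspidal, with three cusps at $t^3=-3$. Since
$$X+Y=2(t-1)^2(t^2+3),$$
the lines $X=0$, $Y=0$, $X+Y=0$ and $W=0$ form a frame of index two, the last one being tangent at $t=0$ and $t=\infty$. By Lemma~\ref{cubing}, the curve $C_{12}=\Phi^{-1}(C_4)$ has $39$ cusps, and the three lines $L_1,L_2,L_3$ given by $x^3+y^3=0$ are $3$-tangents. With $\omega=e^{\frac{2\pi i}{3}}$, we put
$$L_1=\{x+y=0\}, \quad B=\{x+y=w\}, \quad B^*=\{x+y=\omega w\}.$$
These lines are concurrent. Multiplication of~$w$ by~$\omega$ preserves $C_{12}$ and each $L_i$, and takes $B^*$ to~$B$. It therefore suffices to show that $(L_1,L_2,L_3;B)$ is a frame of index two.

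On $B$, we have $x^3+y^3-w^3=-3xyw$. Hence $\Phi$ maps $B$ birationally onto the cubic
$$G=(X+Y-W)^3+27XYW=0,$$
whose only singular point is the node $[1:1:-1]$. Inserting the parametrisation of~$C_4$ gives $G=8(t^2-2t-1)^2H$, where
$$H=t^8-2t^7+44t^6-18t^5-288t^4-270t^3-216t^2-270t+27.$$
We need three properties of this polynomial.

First, $H$ has simple roots. Indeed, modulo~$5$ we have $H(0) \neq 0$ and $H'=3tD$, with $D=t^6+2t^5+3t^4+t^2+1$. The Euclidean algorithm for $H$ and~$D$ modulo~$5$ produces the monic remainders
$$t^5-t^4-t^3-t^2-t+3, \quad t^4+2t^3+1, \quad t^2+2t-1, \quad t-1, \quad 1.$$

Second, $H$ is coprime to $t^2-2t-1$, since division leaves the remainder $-2880t-1080$.

Third, $G$ has no zero on $C_4$ in common with $XYW(X+Y)$. On $XYW=0$, we have $G=8(t^4-2t^3-4t^2-6t+3)^3$, which does not vanish at $t=0,3,\pm i,-1,\pm\sqrt{3}$. On $X+Y=0$, we have $G=-W(W^2+27X^2)$, which does not vanish at $t=1,\pm\sqrt{-3}$. There is no zero at $t=\infty$, since $G$ has degree~$12$ in~$t$.

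At the eight simple roots of~$G$, the quartic and the cubic are smooth and transverse. At the double roots $t=1\pm\sqrt{2}$, we have $t^3 \neq -3$ and $Y/X=t^3 \neq 1$, so both curves are smooth and have contact of order two. By the third property, $\Phi$ is unramified over these ten points. Thus $B$ is a $2$-tangent of $C_{12}$. By the same property, the points $B \cap L_i$ are not on~$C_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}]
We apply Lemma~\ref{cubing} to the curve of Proposition~\ref{twelve}. The result is a cuspidal curve of degree~$36$ with $351+18+6=375$ cusps and a frame of index six. Another application gives a cuspidal curve of degree~$108$ with
$$3375+54+18=3447=\frac{193}{648} \cdot 108^2-\frac{108}{4}$$
cusps. From here on, we complete the three concurrent tangents provided by Lemma~\ref{cubing} to a frame of index zero, by adding a generic line. Each further step replaces $(d,N)$ by $(3d,9N+\frac{3}{2}d)$. It thus preserves the ratio $(N+\frac{1}{4}d)/d^2$.
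\end{proof}

\section{Quintic polynomials over Shimura curves}
\label{shimura}

For $a=(a_1,\ldots,a_5) \in \C^5$, we write
$$p_a(z)=z^5+a_1z^4+a_2z^3+a_3z^2+a_4z+a_5.$$
The discriminant $\Delta(a)$ of this polynomial is homogeneous of degree~$20$, if $a_j$ is given the weight~$j$. Let $S$ be a closed Riemann surface with cotangent bundle~$K$. A tuple~$a$ of smooth sections $a_j$ of $K^{3j}$ defines a $15$-sheeted curve
$$C(a)=\{y \in K \mid p_a(y^3)=0\}$$
in the total space of~$K$. Its sheets come together precisely over the zeros of $a_5\Delta(a)$. Our goal is to arrange that they only ever meet in cusps.

\begin{proposition}
\label{spectral}
There exist a closed Riemann surface~$S$ of genus $g_0 \geq 2$ and smooth sections $a_j$ of $K^{3j}$, $1 \leq j \leq 5$, such that $a_5\Delta(a)$ has finitely many zeros, the $a_j$ are holomorphic near these zeros, and each zero is of one of the following types:
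\begin{enumerate}
\item[(A)] $\Delta(a)$ vanishes to order three, and $p_a$ has four distinct roots, all of them nonzero,
\item[(B)] $a_5$ vanishes to order two, and $p_a$ has five distinct roots.
\end{enumerate}
The singularities of $C(a)$ are $135(g_0-1)$ simple cusps.
\end{proposition}

The sections $a_j$ will be perturbations of modular forms, obtained by inverting the period map of the differential
$$\eta_a=z^{-\frac{1}{3}}\,p_a(z)^{-\frac{1}{6}}\,dz.$$
In the language of Deligne and Mostow~\cite{DM}, the five roots of $p_a$ have weight $\frac{1}{6}$, the origin has weight $\frac{1}{3}$, and infinity has weight $\frac{5}{6}$. Only two kinds of pairs have total weight below one. For these, we find
$$\left(1-\tfrac{1}{6}-\tfrac{1}{6}\right)^{-1}=\tfrac{3}{2}, \qquad \left(1-\tfrac{1}{6}-\tfrac{1}{3}\right)^{-1}=2.$$
Hence Mostow's half-integrality condition holds, and the following statement is a special case of the results of~\cite{DM,Mos}. See~\cite{T} for a geometric proof, and~\cite{CHL,Lo} for the formulation on the cone over the ball. We put $\zeta=e^{\frac{2 \pi i}{6}}$ and $E=\Q(\zeta)$.

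\begin{dm}
There exist a Hermitian form~$h$ on $E^5$ of signature $(4,1)$, a subgroup $\Gamma$ of finite index in $U(h) \cap GL_5(\Z[\zeta])$, and a $\Gamma$-invariant holomorphic map
$$A=(A_1,\ldots,A_5) \colon \Omega=\{v \in \C^5 \mid h(v,v)<0\} \longrightarrow \C^5$$
with the following properties:
\begin{enumerate}
\item[(i)] $A$ identifies $\Omega/\Gamma$ with the open set of all~$a$ for which $z^4$ does not divide $p_a$,
\item[(ii)] $A_j(tv)=t^{-6j}A_j(v)$, for all $t \in \C^*$,
\item[(iii)] the functions $\Delta \circ A$ and $A_5$ vanish to order three and two, respectively, along every component of their zero sets.
\end{enumerate}
\end{dm}

Here $v$ is the vector of periods of $\eta_a$, and $\Gamma$ is the monodromy group. It has finite index since it is a lattice, and since it preserves the twisted cohomology with coefficients in $\Z[\zeta]$. The exponents in (ii) and (iii) can be read off from $\eta_a$. Multiplying all the roots by~$\lambda$ multiplies the periods by $\lambda^{-1/6}$. The period between two colliding roots $z_1,z_2$ behaves like $(z_1-z_2)^{2/3}$, that is, like $\Delta^{1/3}$. The period between the origin and a small root $z_1$ behaves like $z_1^{1/2}$, that is, like $a_5^{1/2}$.

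Let $Z \subset \Omega$ be the zero set of $A_5 \cdot (\Delta \circ A)$. The following standard argument produces a compact Shimura curve in general position.

\begin{lemma}
\label{plane}
There exist a complex plane $U \subset \C^5$ of signature $(1,1)$ with $U \cap \Omega \not\subset Z$, and a torsion-free subgroup $\Gamma_0 \subset \Gamma$ which preserves~$U$ and acts on it as a cocompact lattice in $SU(U) \cong SL_2(\R)$.
\end{lemma}

\begin{proof}
Since $E^5$ is dense in $\C^5$, there is a vector $v \in E^5$ in $\Omega \setminus Z$. On its orthogonal complement in $E^5$, the map $w \mapsto h(w,w)$ is a positive definite rational quadratic form in eight variables. By the Hasse--Minkowski theorem, this form represents every positive rational number. Choose $w \perp v$ with $h(w,w)=-2h(v,v)$, and let $U$ be the complex span of $v$ and~$w$.

The prime $2$ is inert in~$E$, so it is not a norm. Hence $h$ is anisotropic on $Ev+Ew$, and the special unitary group~$G$ of this space is an anisotropic semisimple group over~$\Q$. We embed $G$ into $U(h)$ by letting it act trivially on $U^\perp$. Then $\Gamma \cap G(\Q)$ is an arithmetic subgroup of~$G$. By the compactness criterion of~\cite{BH}, it is a cocompact lattice in $G(\R)=SU(U)$. Selberg's lemma provides a torsion-free subgroup $\Gamma_0$ of finite index.
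\end{proof}

\begin{proof}[Proof of Proposition~\ref{spectral}]
Choose coordinates on~$U$ in which $SU(U)$ is $SL_2(\R)$, and $U \cap \Omega$ consists of the nonzero multiples of the vectors $\varphi(x)=(x,1)$, with $x$ in the upper half-plane $\mathbb{H}$. The group $\Gamma_0$ acts freely on $\mathbb{H}$, and $S=\mathbb{H}/\Gamma_0$ is a closed Riemann surface of genus $g_0 \geq 2$. If $\gamma \in \Gamma_0$ has bottom row $(r,s)$, then $\varphi(\gamma x)=(rx+s)^{-1}\gamma\varphi(x)$. The invariance and the homogeneity of~$A$ therefore give
$$A_j(\varphi(\gamma x))=(rx+s)^{6j}A_j(\varphi(x)).$$
In other words,
$$a_j=A_j(\varphi(x))\,dx^{3j}$$
descends to a holomorphic section of $K^{3j}$. By Lemma~\ref{plane}, the section $a_5\Delta(a)$ is not identically zero, so it has finitely many zeros.

Next, we put these zeros in general position. Let $Z' \subset Z$ consist of the singular points of~$Z$, and of the points $v \in Z$ at which the polynomial $z\,p_{A(v)}(z)$ has at most four distinct roots. Since $A$ has discrete fibres, $Z'$ is an analytic subset of complex codimension at least two in~$\Omega$. Around each zero, take a small coordinate disc and a cut-off function~$\beta$, supported in that disc and equal to one near the zero. Over the disc, replace $\varphi(x)$ by
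$$\varphi(x)+\beta(x)u$$
in the definition of the $a_j$, where $u \in \C^5$ is small. The new map meets~$Z$ only in the interior of the region $\beta=1$, where it is holomorphic. By Sard's theorem, for almost all~$u$ it avoids $Z'$ and is transverse to $Z \setminus Z'$. Property~(iii) now shows that all the zeros of the new section $a_5\Delta(a)$ are of type (A) or~(B).

It remains to count cusps. Let $x=0$ be a zero of type~(A). Near the double root, the equation $p_a(z)=0$ takes the form
$$(z-z_0(x))^2=x^3e(x),$$
with $z_0,e$ holomorphic and nonzero at $x=0$. This is a simple cusp away from $z=0$, and the substitution $z=y^3$ turns it into three simple cusps of $C(a)$. At a zero of type~(B), the small root is $z=x^2e(x)$ with $e(0) \neq 0$. This gives one simple cusp $y^3=x^2e(x)$. All the other points of $C(a)$ are smooth.

The sections $\Delta(a)$ of $K^{60}$ and $a_5$ of $K^{15}$ have $120(g_0-1)$ and $30(g_0-1)$ zeros, counted with multiplicity. So there are $40(g_0-1)$ points of type~(A) and $15(g_0-1)$ points of type~(B). The number of cusps is
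\[
(3 \cdot 40+15)(g_0-1)=135(g_0-1). \qedhere
\]
\end{proof}

\section{Cabling with $15$ strands}
\label{cabling}

From now on, we fix $S$, $g_0$ and~$a$ as in Proposition~\ref{spectral}. The constants in Theorems~\ref{symplectic} and~\ref{cobordism} depend only on~$g_0$, which we have not computed. By passing to coverings of~$S$, we can place the curve $C(a)$ over any surface, at a bounded loss of cusps.

\begin{lemma}
\label{transplant}
Let $Q$ be a compact connected oriented surface of genus~$g$. Let $L$ be a complex line bundle over~$Q$, trivialised over $\partial Q$, with Euler number $e>\max(0,2g-2)$. Then there exist a connected singular surface $C \subset L$ and a finite set $F \subset Q \setminus \partial Q$ with the following properties.
\begin{enumerate}
\item[(i)] Over $Q \setminus F$, the surface $C$ is locally the union of $15$ disjoint graphs of smooth sections. These sections are constant on $\partial Q$.
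\item[(ii)] Near each point of~$F$, there are an oriented coordinate~$x$ on~$Q$ and a linear fibre coordinate~$y$, in which $C$ is defined by a monic polynomial of degree~$15$ in~$y$, with coefficients holomorphic in~$x$.
\item[(iii)] The singularities of~$C$ are simple cusps, and there are at least $135(g-g_0)$ of them.
\item[(iv)] Replacing all the cusps by their Milnor fibres yields a surface of Euler characteristic $15\chi(Q)-210e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point $x_0 \in S$ at which $a_5\Delta(a) \neq 0$. We first define a smooth map $f \colon Q \to S$ which sends a subsurface $Q'$ containing $\partial Q$ to~$x_0$. If $g<g_0$, put $r=0$ and $Q'=Q$. Otherwise put
$$r=\left\lfloor \frac{g-1}{g_0-1} \right\rfloor,$$
and choose a connected unramified covering $S_r \to S$ of degree~$r$. Its genus is $r(g_0-1)+1 \leq g$. Hence $S_r$ arises from~$Q$ by collapsing a subsurface~$Q'$, which contains the boundary and the remaining handles, to a point above~$x_0$. Let $f$ be a smooth orientation preserving collapsing map, followed by the covering.

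The bundle $f^*K$ is trivialised over~$Q'$ and has Euler number $2r(g_0-1)<e$. We may thus write $L=f^*K \otimes M$, where $M$ is trivialised over $\partial Q$ and has positive Euler number. Choose a section~$s$ of~$M$ with $s=1$ on $\partial Q$, all of whose zeros lie in the interior of~$Q'$ and have the local form $s(x)=x$. The sections $b_j=s^{3j}f^*a_j$ of $L^{3j}$ define a surface
$$\{y \in L \mid p_b(y^3)=0\}.$$
It contains $r$ copies of each cusp of $C(a)$, so it has $135r(g_0-1) \geq 135(g-g_0)$ cusps.

Its only other singularities lie over the zeros of~$s$, where its equation is $\prod_{i=1}^{15}(y-\lambda_ix)=0$, with distinct constants $\lambda_i$. We replace the right-hand side by $\epsilon\beta(x)$, for a cut-off function~$\beta$ and a small $\epsilon \neq 0$. The sheets remain distinct where $\beta \neq 1$, and the $15$-fold point is replaced by its Milnor fibre. The resulting surface~$C$ satisfies (i), (ii) and (iii). It is connected, since $s$ has at least one zero, and the Milnor fibre inserted there joins all $15$ sheets.

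The cusps can be smoothed by the same kind of perturbation. We then obtain a branched covering of~$Q$ of degree~$15$, holomorphic near the branch points. Its total ramification is the number of zeros of the discriminant with respect to~$y$. This discriminant is a section of $L^{15 \cdot 14}$, constant and nonzero on $\partial Q$, so it has $210e$ zeros. The Riemann--Hurwitz formula gives~(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symplectic}]
We may assume $d \geq 15$, by increasing~$c$. Write $d=15k+j$ with $0 \leq j<15$. Let $Q \subset \CP^2$ be a smooth complex curve of degree~$k$, with normal bundle~$L$. We have $e=k^2$ and $2g-2=k^2-3k$. Lemma~\ref{transplant} provides a surface $C \subset L$ whose number of cusps is at least
$$\frac{135}{2}(k-1)(k-2)-135g_0=\frac{3}{10}d^2-O(d).$$

Any finite collection of disjoint oriented coordinate discs in~$Q$ is isotopic to a collection of holomorphic ones. After moving~$C$ by a bundle automorphism, we may therefore assume that the coordinates in~(ii) are holomorphic. Choose a tubular neighbourhood embedding of~$L$ into $\CP^2$ which is holomorphic over small discs around the points of~$F$. Let $C_\epsilon$ be the image of the rescaled surface $\epsilon C$. Over these discs, $C_\epsilon$ is a complex curve. Over their complement, its sheets converge to~$Q$ in the $C^1$-topology as $\epsilon \to 0$, by~(i). Since $Q$ is symplectic, $C_\epsilon$ is a symplectic cuspidal curve of degree~$15k$, for small~$\epsilon$.

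Finally, we add $j$ generic complex lines that meet~$Q$ outside the discs. For small~$\epsilon$, they meet $C_\epsilon$ and each other in positive transverse double points. Smoothing these symplectically raises the degree to~$d$ and leaves the cusps unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cobordism}]
We start with the lower bound. Capping off a cobordism by a Seifert surface of genus~$N$ for $3_1^N$, we obtain a connected surface in the $4$-ball bounded by $T(m,n)$. By the local Thom conjecture, proved by Kronheimer and Mrowka~\cite{KM} (see also~\cite{R}), its Euler characteristic is at most $1-(m-1)(n-1)$. Hence
$$d_s(T(m,n),3_1^N) \geq (m-1)(n-1)-2N.$$

For the upper bound, we first treat the case $m=15k$, $n=15l$. Let $Q \subset B^4$ be the Milnor fibre of $x^k+y^l$. Its boundary is $T(k,l)$, and
$$\chi(Q)=k+l-kl, \qquad 2g=(k-1)(l-1)+1-\gcd(k,l).$$
We trivialise its normal bundle over $\partial Q$ by the framing of the standard torus containing $T(k,l)$. The corresponding push-off has total linking number $kl$ with $\partial Q$, so $e=kl>2g-2$. We embed the surface~$C$ of Lemma~\ref{transplant} into a tubular neighbourhood of~$Q$. By~(i), its boundary consists of $15$ parallel copies of $T(k,l)$ in the torus framing, which is the link $T(m,n)$. By~(iii), it has at least $\frac{3}{10}mn-O(m+n)$ cusps. By~(iv), smoothing all of them gives a surface of Euler characteristic
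$$15(k+l-kl)-210kl=1-(m-1)(n-1).$$

Now keep $N$ cusps and smooth the others. Choose small balls around the $N$ cusps, and join them to a tree by thin tubes along $N-1$ disjoint arcs in~$C$. (If $N=0$, take a small ball around a smooth point.) This yields a $4$-ball whose boundary meets~$C$ in the knot $3_1^N$. Removing it leaves a smooth connected cobordism between $T(m,n)$ and $3_1^N$. The completely smoothed surface is the union of this cobordism and a surface of Euler characteristic $1-2N$. Hence the cobordism has Euler characteristic $2N-(m-1)(n-1)$, as required.

For general $m,n$, we may assume $m,n \geq 15$, since the range of~$N$ is empty otherwise, once $c \geq 5$. Let $m' \leq m$ and $n' \leq n$ be the largest multiples of~$15$. Deleting letters from the standard positive braids, we pass from $T(m,n)$ to $T(m,n')=T(n',m)$, and on to $T(m',n')$, by
$$(m-1)(n-n')+(n'-1)(m-m')=(m-1)(n-1)-(m'-1)(n'-1)$$
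saddle moves. Composing these with the cobordism constructed above gives the upper bound. The range of~$N$ is as claimed, since $mn-m'n' \leq 14(m+n)$.
\end{proof}

\section{Smooth clover invariants}

Let $\rho$ be a smooth clover invariant, and let $c$ be the constant of Theorem~\ref{cobordism}. Put
$$N=\max\left(0,\left\lfloor \tfrac{3}{10}mn-c(m+n) \right\rfloor\right).$$
Then $d_s(T(m,n),3_1^N) \leq (m-1)(n-1)-2N$. This follows from Theorem~\ref{cobordism} if $N>0$, and from the punctured fibre surface of $T(m,n)$ if $N=0$. Since $\rho(3_1^N)=2N$, we conclude
\begin{equation*}
\begin{split}
\rho(T(m,n)) &\geq 2N-d_s(T(m,n),3_1^N) \\
 &\geq 4N-mn \\
 &\geq \frac{1}{5}mn-4c(m+n)-4.
\end{split}
\end{equation*}
This proves Corollary~\ref{clover}, with $C=4c+2$.

\end{document}
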